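\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\claim}[1]{\medskip\noindent{\it Claim #1\/}\ }
\newcommand{\cproof}{\smallskip\noindent{\it Proof:\/}\ }

\begin{document}
\title{Binary Counters and Randomized Dynamization\\ with $k$ Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether randomization helps in maintaining a growing set of weighted
items in at most $k$ static components. The best deterministic competitive
ratio for this problem is known to be $k$. We show that the best randomized
ratio is $\Theta(\log k)$. This answers a question of Mathieu, Rajaraman,
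Young, and Yousefi. The algorithm runs a binary counter, and we prove that the
carries of the counter are cheap whatever other merges are performed between
them. We also answer a second question of the same authors by giving a
memoryless randomized algorithm with ratio $k$.
\end{abstract}

\section{Introduction}

Informally, {\it dynamization\/} makes a static data structure support
insertions by keeping the data in several static components. From time to time
some components are merged, at a cost equal to their total weight. A query has
to inspect every component, so one allows at most $k$ of them and tries to
minimize the cost of merging. The method goes back to Bentley and Saxe
\cite{BS80}. It is the basis of log-structured merge trees \cite{OCGO96} and of
storage systems such as Bigtable \cite{Ch08}.

Mathieu, Rajaraman, Young, and Yousefi \cite{MRYY21} formulated this task as an
online problem, {\it $k$-Component Dynamization}, in which the insertions have
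arbitrary weights. They gave a deterministic algorithm with competitive ratio
$k$ and proved that no deterministic algorithm does better. In
\cite[Section 5.1]{MRYY21} they asked whether there is a randomized algorithm
with ratio $o(k)$, and whether there is a memoryless randomized algorithm with
ratio $k$ or $O(k)$. To our knowledge no sublinear bound was known. We answer
both questions positively. We construct a randomized algorithm with ratio
$O(\log k)$ and show that no randomized algorithm has ratio below $\ln(k+1)$.
For memoryless algorithms we obtain ratio $k$.

Our starting point is the device with which Kummer \cite[Theorem 3.2]{Ku96}
refuted the Instance Complexity Conjecture. There a few programs have to look
after exponentially many enumerated strings. They are arranged as the digits of
a binary counter. The program at which a carry stops takes over the duties of
all lower ones, and these become available again. Read as a merge policy, this
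is the binary transform of Bentley and Saxe \cite{BS80}. In Kummer's proof the
counter runs alongside a second, unrelated strategy, and we use it in the same
way. We let it run on weighted components and interleave it with random merges
that enforce the bound $k$. Section 2 shows that its carries cost only
$O(\log k)$ times the optimum, whatever these other merges are. In return the
counter keeps the weights of the components geometrically decreasing, which
makes the algorithm of Section 3 possible. Section 4 contains the lower bound
and Section 5 the memoryless algorithm.

\medskip
\noindent
{\it Notation and Definitions:\/}\\
We write $\log$ for the logarithm to base $2$ and $[a,b]$ for the set of
integers from $a$ to $b$.

\begin{definition} (Mathieu, Rajaraman, Young, Yousefi)\\
An {\it input\/} is a sequence $I_1,\ldots,I_m$ of pairwise disjoint finite sets
of items with nonnegative weights, the {\it batches}. A {\it $k$-solution\/} is
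a sequence $C_1,\ldots,C_m$, where $C_t$ is a family of at most $k$ sets, the
{\it components}, whose union is $I_1\cup\cdots\cup I_t$. Let $C_0=\emptyset$.
The members of $C_t-C_{t-1}$ are {\it built\/} at step $t$. The {\it cost\/} of
the solution is the sum, over all steps, of the weights of the components built.
$\OPT$ is the least cost of a $k$-solution.
\end{definition}

An online algorithm chooses $C_t$ before it sees $I_{t+1}$. It has {\it ratio\/}
$c$ if on every fixed input it produces a $k$-solution of expected cost at most
$c\cdot\OPT$. Thus the adversary is oblivious. The algorithm is
{\it memoryless\/} if the distribution of $C_t$ depends only on $C_{t-1}$ and
$I_t$.

Empty batches can be skipped without increasing any cost, so we assume that
there are none. We identify $I_t$ with the number $t$ and write $w_t$ for its
weight, which may be zero. For a set $S$ of batches let
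$w(S)=\sum_{t\in S}w_t$, and let $W=w[1,m]$.

\begin{definition}
A {\it stack\/} is a partition of $[1,t]$ into intervals, listed from left to
right. A {\it stack solution\/} is a sequence of stacks in which $C_t$ arises
from $C_{t-1}$ by merging $t$ with zero or more of the last components.
\end{definition}

In a stack solution exactly one component is built at each step $t$, and its
last element is $t$. Stack solutions are called ``newest-first'' in
\cite{MRYY21}. The following normal form is from that paper, and we include a
proof.

\begin{lemma}\label{le:stack}
Some optimal $k$-solution is a stack solution.
\end{lemma}

\begin{proof}
Let $\OPT_k(a,b)$ be the optimum for the batches $a,\ldots,b$, or zero if $a>b$.
We use induction on $m$, for all $k$ at once. Take an optimal solution. For each
member of $C_m$ consider the last step at which it was built. Let $s$ be the
least of these steps, attained by the component $S$.

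Every item of the first $s$ batches lies in a member of $C_m$, so it is built at
step $s$ or later. The component $S$ is present from step $s$ on and contains no
item of a later batch. Hence erasing the first $s$ batches from
$C_{s+1},\ldots,C_m$ leaves a $(k-1)$-solution for the remaining batches. (For
$k=1$ this forces $s=m$.) We obtain
$$\OPT_k(1,m)\ \geq\ \OPT_k(1,s-1)+w[1,s]+\OPT_{k-1}(s+1,m),$$
since the three terms are paid for by different parts of the cost. By induction
the first and the last term are attained by stack solutions. Follow the former,
merge everything at step $s$, and follow the latter from then on.
\end{proof}

Given an input, we fix an optimal stack solution and denote by $O_s$ the
component that it builds at step $s$. Then
\begin{equation}\label{eq:opt}
\OPT\ =\ \sum_s w(O_s)\ =\ W+\sum_x w_x\cdot|\{s>x : x\in O_s\}|.
\end{equation}
An interval $J\subseteq[1,t-1]$ is {\it cut at $t$\/} if some component of the
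optimal stack at step $t$ has its last element in $J$.

\begin{fact}\label{fa:cut}
{\rm a.)} Of any pairwise disjoint intervals in $[1,t-1]$, at most $k-1$ are cut
at $t$.\\
{\rm b.)} If $J$ is not cut at $t$, then $J\subseteq O_s$ for some $s$ with
$\max J<s\leq t$.
\end{fact}

\begin{proof}
The optimal stack has at most $k$ components and the last one ends at $t$. This
gives a.). For b.) take the component that contains $\min J$, and let $s$ be its
last element.
\end{proof}

\section{Carries are cheap}

In this section we set up the counter and bound its cost. The {\it rank\/} of a
set $S$ of batches is $\rk(S)=\lfloor\log w(S)\rfloor$, with $\rk(S)=-\infty$ if
$w(S)=0$. If the last two components $S,S'$ of a stack satisfy
$\rk(S)\leq\rk(S')$, then a {\it carry\/} replaces them by their union. If
$w(S)>0$, this union has larger rank than $S$. A stack is {\it reduced\/} if its
ranks are strictly decreasing.

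Suppose that all weights are $1$ and that after each insertion we carry as long
as possible. Then the components at step $t$ correspond to the ones in the
binary expansion of $t$, and $k$ components suffice for $2^k-1$ steps. This is
the counter of \cite{BS80,Ku96}. Our algorithm will also perform other merges,
so we need a bound that does not depend on them.

\begin{definition}
The component built at step $t$ of a stack solution is a {\it promotion\/} if
its rank is larger than the rank of every member of $C_{t-1}$ contained in it.
\end{definition}

\begin{theorem}\label{th:carry}
In every stack solution, with any number of components, the total weight of the
promotions is at most $(2\lceil\log k\rceil+4)\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $p=\lceil\log k\rceil+2$, and let $\Gamma$ be the total weight of the
promotions. For a batch $x$ let $P_1(x)\subset P_2(x)\subset\cdots$ be the
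promotions that contain $x$, and let $e_l(x)=\max P_l(x)$ be the step at which
$P_l(x)$ is built. The ranks of these sets are strictly increasing. So for $l>p$
we have
\begin{equation}\label{eq:small}
w(P_{l-p}(x))\ \leq\ 2^{1-p}\,w(P_l(x))\ \leq\ w(P_l(x))/2k.
\end{equation}
$\Gamma$ is the sum of $w_x$ over all pairs $(x,l)$ for which $P_l(x)$ exists.
We distinguish three kinds of pairs.

(a) $l\leq p$. These pairs contribute at most $pW$.

(b) $l>p$ and $P_{l-p}(x)$ is cut at $e_l(x)$. Fix a promotion $P$ and consider
the pairs of this kind with $P_l(x)=P$. Batches that share a component stay
together at all later steps. Therefore any two of the sets $P_{l-p}(x)$ are
equal or disjoint. By Fact~\ref{fa:cut}, a.) there are at most $k-1$ of them,
and by (\ref{eq:small}) their total weight is at most $w(P)/2$. So the pairs of
this kind contribute at most $\Gamma/2$.

(c) $l>p$ and $P_{l-p}(x)$ is not cut at $e_l(x)$. By Fact~\ref{fa:cut}, b.) we
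have $x\in O_s$ for some $s$ with $x\leq e_{l-p}(x)<s\leq e_l(x)$. For fixed $x$
each $s$ serves at most $p$ values of $l$. By (\ref{eq:opt}) these pairs
contribute at most $p(\OPT-W)$.

Altogether $\Gamma\leq p\cdot\OPT+\Gamma/2$, that is, $\Gamma\leq 2p\cdot\OPT$.
\end{proof}

\section{A randomized algorithm with logarithmic ratio}

We now turn to the main result. Two of its ingredients are adapted from the
weighted paging algorithm of Bansal, Buchbinder, and Naor \cite{BBN12}. One is a
multiplicative update with an additive term $1/k$. The other is rounding by
maintaining an explicit distribution over the states. The difference from paging
is that the price of freeing a place is not fixed. It depends on how the batches
were grouped by earlier random choices.

\begin{theorem}\label{th:upper}
There is a randomized online algorithm for $k$-Component Dynamization with ratio
at most $82\log(k+1)+86$.
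\end{theorem}

\begin{proof}
The counter keeps the stack reduced. So merging a component of rank $i$ with all
later ones costs $O(2^i)$, apart from any carries that follow. But more than $k$
ranks may be occupied, and then we have to perform such a merge.

The idea is to decide first, deterministically, how much {\it probability\/} to
spend on merges at each rank $i$. The amount spent so far is a variable $y_i$.
Think of a sequence of intervals with decreasing ranks as a stack that we might
have. An interval of rank $i$ that was built some time ago has been merged away
to the extent by which $y_i$ has grown since then. We raise the $y_i$ until no
such sequence has more than $k-1$ intervals left, counted fractionally.

Then we have to turn the $y_i$ into actual merges. It would not be enough to
control the distribution of the height of the stack, because the stacks that are
too high might have only expensive components left to merge. We therefore
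control, for every rank $i$ separately, the number of components of rank at
least $i$. The bound for rank $i$ can always be restored by merges at rank $i$,
and it is disturbed only by spending at rank $i$ or higher.

\medskip
We now give the details. We maintain a stack for every $\omega\in[0,1)$. The
algorithm draws $\omega$ uniformly at random at the beginning and outputs the
stack for this $\omega$ at the end of each step. It computes all the stacks, so
it knows the probabilities used below. To {\it flush\/} a stack at position $j$
means to replace its $j$-th component and all later ones by their union, and
then to carry as long as possible.

For every integer $i$ there is a nondecreasing variable $y_i$. A {\it link\/} is
a pair $(J,i)$, where $J$ is an interval of batches and $w(J)\geq2^i$. We call
$i$ its {\it label}. Let $z(J,i)$ be the amount by which $y_i$ has been
increased so far in the steps after step $\max J$. A {\it chain\/} is a sequence
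of links $(J_1,i_1),\ldots,(J_r,i_r)$ whose intervals are disjoint and ordered
from left to right, and whose labels satisfy $i_1>\cdots>i_r$. Its {\it value\/}
is $\sum_l(1-z(J_l,i_l))$. The empty chain has value $0$. For $j\geq1$ let
\begin{align*}
D(i,q) &= \mbox{the largest value of a chain in $[1,q-1]$ with all labels $\geq i$},\\
H(i,j,q) &= \max\{0,\ D(i,q)+1-j\},\\
G(i,j,q) &= \Pr[\,\mbox{the $j$-th component exists, has rank $\geq i$, and lies in $[1,q-1]$}\,].
\end{align*}
These quantities always refer to the current moment. Our aim is to maintain
$G\leq H$.

\medskip
\noindent
{\it Construction:}\\
{\it Step $0$}: All stacks are empty, and $y_i=0$ for all $i$.\\
{\it Step $t\geq1$}:
\begin{enumerate}
\item[(1)] Append $\{t\}$ to every stack and carry as long as possible. If
$w[1,t]=0$, the step ends here. Otherwise let $i_0$ be the least rank of a batch
in $[1,t]$ that has positive weight.

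\item[(2)] While $D(i_0,t)>k-1$, do the following. Choose a chain
$(J_1,i_1),\ldots,(J_r,i_r)$ in $[1,t-1]$, with labels $\geq i_0$ and value
$>k-1$, in which all the numbers $z_l=z(J_l,i_l)$ are less than $1$. (Links with
$z_l\geq1$ can be deleted without lowering the value.) Let $\delta=2^{i_r}$. For
$l=1,\ldots,r$ increase $y_{i_l}$ by $(z_l+1/k)\,\delta\,2^{-i_l}$.

\item[(3)] For $i=\rk[1,t]$ down to $i_0$, and for $j=1,\ldots,t$, do the
following. Let
$$\epsilon_{i,j}=\max\Bigl\{0,\ \max_{q\leq t}\bigl(G(i,j,q)-H(i,j,q)\bigr)\Bigr\}.$$
Among the $\omega$ whose $j$-th component has rank $i$ and lies in $[1,t-1]$,
select a set of measure $\epsilon_{i,j}$. Prefer those whose $j$-th component
ends earlier, and break ties in favor of smaller $\omega$. Flush the selected
stacks at position $j$.
\end{enumerate}
{\it End of Construction.}

\medskip
\noindent
{\it Verification:}\\
For every $\omega$ we obtain a stack solution, and the stack is reduced after
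(1) and after every flush. We take the selected sets to be half-open, so each
possible stack is held on a finite union of intervals $[a,b)$ of reals. In
particular, a stack that has probability zero does not occur.

\claim{1} The loop in (2) terminates, and at the end of the input
$$\sum_i2^iy_i\ \leq\ 4\,(1+\log(k+1))\cdot\OPT.$$

\cproof An iteration increases $y_{i_r}$ by at least $1/k$. Before the
iteration, the increase of $y_{i_r}$ within the current step is at most $z_r<1$.
So within one step each of the finitely many admissible labels is the last label
at most $k$ times, and the loop terminates.

The chosen chain has value greater than $k-1$. Hence $r\geq k$ and
$\sum_lz_l<r-k+1$. Since $r/k\leq r-k+1$ for $r\geq k$, the iteration increases
$\sum_i2^iy_i$ by
$$\delta\sum_l(z_l+1/k)\ \leq\ 2\delta\,(r-k+1).$$

By Fact~\ref{fa:cut}, at least $r-k+1$ of the intervals $J_l$ are not cut at
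$t$. Each of them satisfies $J_l\subseteq O_s$ for some $s$ with
$\max J_l<s\leq t$. We charge $\delta$ to the pair $(s,i_l)$. Note that
$2^{i_l}\leq w(O_s)$. The labels of a chain are distinct, so no pair is charged
twice in one iteration.

Fix a pair $(s,i)$, and let $Y$ be the increase of $y_i$ since the beginning of
step $s$. When the pair is charged through the $l$-th link, we have
$Y\leq z_l<1$. The iteration therefore multiplies $Y+1/k$ by at least
$1+\delta2^{-i}\geq2^{\delta2^{-i}}$, where we use $\delta2^{-i}\leq1$. The
quantity $Y+1/k$ starts at $1/k$, and it is below $1+1/k$ just before the last
charge. So the charges before the last one add up to at most $2^i\log(k+1)$, and
the last one is at most $2^i$.

Summing over all $i$ with $2^i\leq w(O_s)$ and over all $s$, we find that the
total charge is at most $2(1+\log(k+1))\cdot\OPT$. The sum $\sum_i2^iy_i$ is at
most twice the total charge. $\Box$

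\medskip
\noindent
For a given step $t$ let $\Delta_i$ be the total increase, in this step, of the
variables $y_{i'}$ with $i'\geq i$.

\claim{2} For all $i$ and all $q\leq q'\leq t$:\\
a.) $D(i+1,q)\leq D(i,q)\leq D(i,q')$.\\
b.) During step $t$, $D(i,q)$ decreases by at most $\Delta_i$.\\
c.) If $w[q,t]<2^{i+1}$, then $D(i,q')\leq D(i,q)+2$.

\cproof a.) is clear, and b.) holds because a chain uses each label at most
once. For c.) take a chain in $[1,q'-1]$ with labels $\geq i$, and delete the
links that do not lie in $[1,q-1]$. At most one of them begins before $q$. The
others have weight less than $2^{i+1}$, so they have label $i$, and there is at
most one such link. Each deleted link contributes at most $1$ to the value.
$\Box$

\claim{3} For all $t$, all $i,j$, and all $q\leq t$:\\
a.) At the beginning of step $t$ we have $G(i,j,q)\leq H(i,j,q)$.\\
b.) No operation of step $t$ increases $G(i,j,q)$.\\
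c.) The selections in (3) are possible, and at the end of step $t$ we have
$G(i,j,q)\leq H(i,j,q)$.

\cproof We use induction on $t$.

a.) For $q<t$ this is c.) for the previous step. Let $q=t$ and suppose that
$G(i,j,t)>0$. Note that $z(J,i')=0$ for every link with $\max J=t-1$. If $j=1$,
then $([1,t-1],i)$ is a link, so $H(i,1,t)=D(i,t)\geq1$.

Let $j\geq2$, and consider the $j$-th components of the stacks counted by
$G(i,j,t)$. Let $u$ be the largest of their first elements, and let $i^*\geq i$
be the least of their ranks. The interval $[u,t-1]$ contains one of these
components, so $([u,t-1],i^*)$ is a link. It can be appended to any chain in
$[1,u-1]$ with labels greater than $i^*$. Hence
$$D(i,t)\ \geq\ D(i^*+1,u)+1.$$
The stacks are reduced. So in each of the counted stacks the $(j-1)$-st
component has rank at least $i^*+1$ and lies in $[1,u-1]$. Since $u<t$, we get
$$0\ <\ G(i,j,t)\ \leq\ G(i^*+1,j-1,u)\ \leq\ D(i^*+1,u)+2-j\ \leq\ D(i,t)+1-j.$$

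b.) Every component created in step $t$ contains $t$, and the surviving
components keep their positions.

c.) If $w[1,t]=0$, then $G$ vanishes. Otherwise note that $H$ does not change
during (3). So by b.) an inequality $G\leq H$ persists once it is established.
For $i>\rk[1,t]$ we have $G(i,j,q)=0$. Thus we may assume that
$G(i+1,j,q)\leq H(i+1,j,q)$ for all $q\leq t$ when the pair $(i,j)$ is treated.

Let $\mu(q)$ be the probability that the $j$-th component has rank exactly $i$
and lies in $[1,q-1]$. Then $G(i,j,q)=G(i+1,j,q)+\mu(q)$. By Claim 2, a.) we
have $H(i+1,j,q)\leq H(i,j,q)$, so
\begin{equation}\label{eq:excess}
G(i,j,q)-H(i,j,q)\ \leq\ \mu(q)\ \leq\ \mu(t).
\end{equation}
Hence $\epsilon_{i,j}\leq\mu(t)$, and the selection is possible. Because earlier
ends are preferred, the flush lowers $\mu(q)$ by $\min\{\epsilon_{i,j},\mu(q)\}$
for every $q$ simultaneously. By (\ref{eq:excess}) this removes the excess at
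every $q$.

It remains to consider $j>t$, where $G$ vanishes, and $i<i_0$. In the latter
case $G(i,j,q)=G(i_0,j,q)\leq H(i_0,j,q)\leq H(i,j,q)$. $\Box$

\claim{4} At the end of each step every stack has at most $k$ components.

\cproof If $w[1,t]=0$, there is only one component. Otherwise suppose that some
stack has more than $k$. Its $k$-th component lies in $[1,t-1]$. This component
has larger rank than the next one, so it has positive weight, and its rank is at
least $i_0$. Thus $G(i_0,k,t)>0$. But $D(i_0,t)\leq k-1$ after (2), so
$H(i_0,k,t)=0$. This contradicts Claim 3, c.). $\Box$

\claim{5} In each step $t$ and for each $i$ we have
$\sum_j\epsilon_{i,j}\leq5\Delta_i$.

\cproof In this proof $D$ denotes the values after (2). By Claim 3, a.), b.) and
Claim 2, b.), throughout (3) we have
\begin{equation}\label{eq:old}
G(i,j,q)\ \leq\ \max\{0,\ D(i,q)+\Delta_i+1-j\}.
\end{equation}
Therefore $\epsilon_{i,j}\leq\min\{1,\Delta_i\}$ for every $j$.

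Suppose that $\epsilon_{i,j}>0$, and let the maximum in its definition be
attained at $q$. By (\ref{eq:excess}) some stack has a component of rank $i$ in
$[1,q-1]$. This stack is reduced, so its later components have total weight less
than $2^i+2^{i-1}+\cdots=2^{i+1}$. In particular $w[q,t]<2^{i+1}$. Let $q_0$ be
the least index with $w[q_0,t]<2^{i+1}$, and let $D_0=D(i,q_0)$. This number
does not depend on $j$, and by Claim 2 we have $D_0\leq D(i,q)\leq D_0+2$.

From $H(i,j,q)<G(i,j,q)\leq1$ we get $j>D(i,q)$. From $G(i,j,q)>0$ and
(\ref{eq:old}) we get $j<D(i,q)+\Delta_i+1$. Hence
$$D_0\ <\ j\ <\ D_0+3+\Delta_i.$$
There are at most $4+\Delta_i$ such $j$, and
$(4+\Delta_i)\min\{1,\Delta_i\}\leq5\Delta_i$. $\Box$

\claim{6} The expected cost is at most $(82\log(k+1)+86)\cdot\OPT$.

\cproof Fix $\omega$, and let $B$ be the component built at step $t$, i.e., the
last component at the end of this step. Suppose that $w(B)>0$ and that $B$ is
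not a promotion. Let $S$ be the first component of the previous stack that is
contained in $B$. The previous stack is reduced, so $S$ and $B$ have the same
finite rank $i$.

A carry that absorbed $S$ would have produced a larger rank. A flush at an
earlier position would have absorbed a component before $S$. So the stack was
flushed at the position $j$ of $S$, when the pair $(i,j)$ was treated. Moreover
$w(B)<2^{i+1}$.

By Claim 5, the expected cost at step $t$ of components that are not promotions
is thus at most $\sum_i2^{i+1}\cdot5\Delta_i$. This is at most $20$ times the
increase of $\sum_i2^iy_i$ in step $t$. By Claim 1, these costs add up to at
most $80(1+\log(k+1))\cdot\OPT$. By Theorem~\ref{th:carry}, the promotions cost
at most $(2\log k+6)\cdot\OPT$ for every $\omega$. $\Box$

\medskip
\noindent
Claims 4 and 6 prove the theorem.
\end{proof}

\section{The logarithm is necessary}

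In this section we show that Theorem~\ref{th:upper} is optimal up to a constant
factor. The deterministic lower bound of \cite{MRYY21} uses nested phases with
rapidly decreasing weights. We give such phases random lengths. This idea comes
from Meyerson's randomized lower bound for the parking permit problem
\cite{Me05}, and the proof shows that dynamization contains a version of that
problem.

\begin{theorem}\label{th:lower}
No randomized online algorithm for $k$-Component Dynamization has ratio less
than $\ln(k+1)$.
\end{theorem}

\begin{proof}
Following Yao's principle \cite{Ya77}, we define a finitely supported random
input and compare the expected cost of an arbitrary deterministic algorithm with
the expected optimum. Fix integers $N\geq1$ and $1/\varepsilon\geq10k$.

\medskip
\noindent
{\it Construction:}\\
We generate an ordered tree of depth $k$ with weighted nodes. The root has depth
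$0$, weight $1$, and exactly $n(\mathrm{root})=N$ children. For every node $v$,
the $l$-th child of $v$, if it exists, has weight
$\varepsilon^{\,n(v)-l+1}\,w(v)$.

For a node $v$ other than the root, the {\it price\/} $\pi(v)$ is the weight of
its parent. Let $M(v)=\pi(v)/w(v)$, which is an integer $\geq1/\varepsilon$, and
let $n(v)=M(v)/\varepsilon$. If $v$ has depth $k$, it is a leaf. Otherwise it
has a first child. After each child we toss a new coin, which tells us to stop
with probability $1/M(v)$. We stop in any case after $n(v)$ children.

The input lists the nodes in preorder, each as a batch with one item.\\
{\it End of Construction.}

\medskip
\noindent
{\it Verification:}\\
The {\it span\/} of a node consists of the steps at which the nodes of its
subtree arrive. We say that the algorithm {\it buys\/} a node $v$, other than
the root, when it builds a component containing the parent of $v$ at a step in
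the span of $v$. Siblings have disjoint spans. So the cost of the algorithm is
at least the total price of the nodes that it buys.

\claim{1} By the end of the step at which a leaf arrives, some node on the path
to this leaf has been bought.

\cproof The path has $k+1$ nodes, so two of them lie in a common component. Let
$a$ be the upper one, and let $v$ be the child of $a$ on the path. The component
was built no earlier than the arrival of the lower node, hence within the span
of $v$. $\Box$

\claim{2} The expected cost of the algorithm is at least $(1-2k\varepsilon)N$.

\cproof For a node $v$ of depth $d\geq1$, let $X(v)$ be the total price of the
bought nodes in the subtree of $v$. Let $A(v)$ be the event that a proper
ancestor of $v$ has been bought by the end of the span of $v$. Let
$\alpha_d=1-2(k-d)\varepsilon$. We show by downward induction on $d$ that
\begin{equation}\label{eq:online}
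\E\bigl[X(v)+\pi(v)\,\mathbf{1}_{A(v)}\bigr]\ \geq\ \alpha_d\,\pi(v),
\end{equation}
conditionally on any history after which $v$ is the next node to arrive. For
$d=k$ this follows from Claim 1.

Let $d<k$ and $M=M(v)$. Let $F$ be the event that $v$ or one of its ancestors
has been bought by the end of the span of $v$. Call a child of $v$ {\it early\/}
if no such purchase has been made before it arrives, and let $T$ be the number
of early children. The event $A(c)$ holds for at most one early child $c$, and
every child has price $\pi(v)/M$. Applying the induction hypothesis to the early
children, we see that the left side of (\ref{eq:online}) is at least
$$\pi(v)\Bigl(\Pr[F]+\alpha_{d+1}\frac{\E[T]}{M}-\frac1M\Bigr).$$

If $F$ fails, then all children are early. So either the coin tossed after some
early child says stop, or $v$ has $n(v)$ children. The first event has
probability at most $\E[T]/M$. The second has probability
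$(1-1/M)^{n(v)-1}\leq2e^{-1/\varepsilon}\leq\varepsilon$. Hence
$\Pr[F]+\E[T]/M\geq1-\varepsilon$. The expression in parentheses is therefore at
least $\alpha_{d+1}(1-\varepsilon)-\varepsilon\geq\alpha_d$, which proves
(\ref{eq:online}).

The root is never bought, so $A(v)$ fails for the $N$ nodes of depth $1$. Each
of them has price $1$, and the claim follows. $\Box$

\claim{3} Let $Z$ be a set of nodes, not including the root, that contains
exactly one node of each path from the root to a leaf. Then
$$\OPT\ \leq\ 4+\frac{1}{1-2\varepsilon}\sum_{v\in Z}\pi(v).$$

\cproof Let $\Sigma(v)$ be the union of the subtrees of $v$ and of its earlier
siblings. The children of a node weigh at most $\varepsilon/(1-\varepsilon)$
times as much as the node. So the subtree of a node weighs at most
$(1-\varepsilon)/(1-2\varepsilon)$ times as much as the node. Also, $v$ and its
earlier siblings together weigh at most $w(v)/(1-\varepsilon)$. It follows that
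$$w(\Sigma(v))\ \leq\ w(v)/(1-2\varepsilon)\ \leq\ 2w(v).$$
In particular $W\leq2$.

We keep one component for each node $u\notin Z$ on the path from the root to the
current node, and this component is a subset of $\Sigma(u)$. This gives at most
$k$ components. Suppose that $v$ arrives and has parent $u$. The components of
the nodes that leave the path are subsets of $\Sigma(v)$. If $v\notin Z$, we
merge them with $v$ and obtain the component of $v$, at a cost of at most
$2w(v)$. If $v\in Z$, then $u\notin Z$, and we merge them and $v$ into the
component of $u$. This costs at most
$w(\Sigma(u))\leq\pi(v)/(1-2\varepsilon)$. The costs of the first kind,
including that of the root, add up to at most $2W\leq4$. $\Box$

\medskip
\noindent
Let $\xi$ be exponentially distributed with mean $1$, and let
$$f(\beta)=\E\min\{1,\beta\xi\}=\beta\,(1-e^{-1/\beta}).$$
Define $\beta_k=1$ and $\beta_d=\min\{1,\ \varepsilon+f(\beta_{d+1})\}$ for
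$1\leq d<k$.

\claim{4} $\E[\OPT]\leq4+N\beta_1/(1-2\varepsilon)$.

\cproof Let $b(v)$ be the least total price of a set that contains exactly one
node of each path from $v$ down to a leaf. For a leaf, $b(v)=\pi(v)$. Otherwise
$b(v)$ is the minimum of $\pi(v)$ and the sum of $b(c)$ over the children $c$ of
$v$. By Claim 3 it suffices to show that $\E[b(v)]\leq\beta_d\,\pi(v)$ for $v$
of depth $d\geq1$.

This is clear for $d=k$. Let $d<k$, let $M=M(v)$, and let $\nu$ be the number of
children of $v$. We condition on $\nu$ and use the induction hypothesis and the
concavity of the minimum. This gives
$$\E[b(v)]\ \leq\ \pi(v)\,\E\min\{1,\ \beta_{d+1}\,\nu/M\}.$$
Since $\Pr[\nu>l]\leq e^{-l/M}$ for all integers $l\geq0$, the variable $\nu$ is
stochastically dominated by $1+M\xi$. So the last expectation is at most
$1/M+f(\beta_{d+1})$. It is also at most $1$, and hence at most $\beta_d$.
$\Box$

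\medskip
\noindent
Define $c_1=1$ and $c_{l+1}=c_l/(1-e^{-c_l})$. As $\varepsilon$ tends to $0$,
$\beta_1$ tends to $1/c_k$. We first let $N$ tend to infinity and then
$\varepsilon$ to $0$. By Claims 2 and 4, every randomized algorithm has ratio at
least $c_k$.

Finally, $c_l\geq1$ implies $c_{l+1}\geq c_l+e^{-c_l}$, and therefore
$e^{c_{l+1}}\geq e^{c_l}+1$. Thus $e^{c_k}\geq e+k-1>k+1$.
\end{proof}

\section{Algorithms without memory}

The algorithm of Section 3 keeps a lot of information about the past. The
deterministic algorithm of \cite{MRYY21} stores a credit for each component, and
it starts a merge at a component whose credit has reached its weight. We show
that the credits can be replaced by a random choice without any loss. The choice
is the harmonic rule, which Raghavan and Snir \cite{RS94} used for weighted
caching.

\begin{theorem}\label{th:memless}
There is a memoryless randomized online algorithm for $k$-Component Dynamization
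with ratio $k$.
\end{theorem}

\begin{proof}
The algorithm produces a stack solution as follows.

\smallskip
\noindent
{\it Step $t$}: If there are fewer than $k$ components, append $\{t\}$.
Otherwise let $S_1,\ldots,S_k$ be the components. If one of them has weight
zero, let $j$ be its index. If not, let $\delta=1/\sum_l(1/w(S_l))$ and choose
$j$ with probability $\delta/w(S_j)$. Merge $S_j,\ldots,S_k$ and $t$. $\Box$

\smallskip
\noindent
We call $S_j$ the {\it chosen\/} component. A batch enters the stack at a
position $\leq k$. Whenever it is built again without belonging to the chosen
component, its position decreases. So the total cost is at most $kW$ plus the
total weight of the chosen components.

Consider a step $t$ at which a component is chosen at random, and condition on
the past. The expected weight of the chosen component is $k\delta$. By
Fact~\ref{fa:cut}, a.) at least one $S_l$ is not cut at $t$, and this $S_l$
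contributes $\delta$ to the expectation. Let $U$ be the total weight of the
components that are not cut at the step at which they are chosen. It follows
that the expected total weight of all chosen components is at most
$k\cdot\E[U]$.

Suppose that $S$ is chosen at step $t$ and is not cut at $t$. By
Fact~\ref{fa:cut}, b.) we have $S\subseteq O_s$ for some $s$ with
$\max S<s\leq t$. The component $S$ was built at step $\max S$ and disappears at
step $t$. So different components containing a batch $x$ yield different steps
$s>x$. By (\ref{eq:opt}) we get $U\leq\OPT-W$.

The expected cost is therefore at most $kW+k(\OPT-W)=k\cdot\OPT$.
\end{proof}

The following table collects the bounds on the best competitive ratio. The first
row is from \cite{MRYY21}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
algorithms & lower bound & upper bound\\ \hline\hline
deterministic & $k$ & $k$\\ \hline
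randomized, memoryless & $\ln(k+1)$ & $k$\\ \hline
randomized & $\ln(k+1)$ & $82\log(k+1)+86$\\ \hline
\end{tabular}
\end{center}

\noindent
{\it Remark:\/} We have not tried to optimize the constants in
Theorem~\ref{th:upper}, and we do not know whether a memoryless algorithm can
have ratio $o(k)$. Two further questions of \cite{MRYY21} on $k$-Component
Dynamization are not addressed here. One asks for ratio
$O(\min\{k,\log^*m\})$. The other asks for ratio $O(k/(k-h+1))$ against an
optimum that may use only $h\leq k$ components.

\end{document}
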